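\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\0}{\mathsf{0}}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bogdanov--Takens bifurcation in planar, quadratic mass-action networks\\ with four reactions: a classification by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banaji, Boros and Hofbauer showed that exactly 33 planar, quadratic, trimolecular mass-action networks with four reactions admit a Bogdanov--Takens bifurcation, and that it is supercritical in 8 of them, vertical in 2, and subcritical in 23. Their proof analyses thousands of networks by computer algebra. We give a short proof which needs no computer. At a double zero eigenvalue, a linear combination of the two right-hand sides must be one of four explicit products of linear forms. Comparing coefficients yields the networks, and the same identity yields nondegeneracy, transversality and criticality.
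\end{abstract}

\section{Introduction}

This paper concerns mass-action networks on two species whose reactant complexes are at most bimolecular and whose product complexes are at most trimolecular. Banaji, Boros and Hofbauer \cite{BBH} studied the networks of this kind with up to four reactions. Their work culminates in the list of all those admitting a Bogdanov--Takens bifurcation, together with its type in each \cite[Theorem 33]{BBH}. We reprove this theorem in full as Theorem~\ref{thm:main} below.

The original proof is carried out in Mathematica. It finds 831 networks with a fold bifurcation among 5897, and 198 with an Andronov--Hopf bifurcation among 946. The two lists have 40 members in common, of which 33 admit a double zero eigenvalue. Normal form coefficients and transversality are then computed for each of these. We know of no other proof.

We go to the double zero eigenvalue directly. Place the equilibrium at $(1,1)$. As the Jacobian matrix is singular, some linear combination of the right-hand sides vanishes there to second order. It involves only four prescribed monomials, so it is determined up to a factor, and turns out to be one of
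\[
(x-1)^2,\qquad (x-1)(x-2y+1),\qquad (x-1)(x-y),\qquad (x-y)^2 .
\]
All the reaction rates are then explicit functions of one real number, and inspecting their signs gives the list. The counts of fold and Andronov--Hopf networks play no part, and we do not rederive them.

Several ingredients come from earlier work. The scaling in Section~\ref{sec:scaling} is standard; see, for example, Boros and Hofbauer \cite{BH}. Lemma~\ref{lem:nec} is a variant of Theorem 12 and Lemmas 13 and 16 of \cite{BBH}. Identity \eqref{eq:CC} was recorded by Castellanos and Chan-L\'opez \cite{CC}. That a singular polynomial supported on a circuit is determined by the affine relation among its exponents is familiar from the theory of discriminants \cite{GKZ}. The same relations underlie the Gale-dual approach of Banaji and Feliu \cite{BF} to equilibria, and of Banaji \cite{B} to folds and cusps. We prove what we need from these sources, so that Theorem~\ref{thm:main} depends only on the textbook Bogdanov--Takens theorem.

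Section~\ref{sec:prelim} contains definitions and necessary conditions. Section~\ref{sec:double} describes equilibria with a double zero eigenvalue, and Section~\ref{sec:BT} proves the classification. Section~\ref{sec:other} is a supplement: it recovers, also by hand, the conclusion of \cite{BBH} about which types of generic bifurcation occur in this class.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Let the $i$th reaction be $a_i\X+b_i\Y\to(a_i+c_i)\X+(b_i+d_i)\Y$, with nonnegative integer coefficients on both sides. Its left side is its \emph{source}, and $(c_i,d_i)\neq(0,0)$ is its \emph{reaction vector}. With $m_i=x^{a_i}y^{b_i}$ and rate constants $\kappa_i>0$, the mass-action equations are
\begin{equation}\label{eq:MA}
\dot x=\sum_i\kappa_ic_im_i,\qquad \dot y=\sum_i\kappa_id_im_i .
\end{equation}
Until the end of Section~\ref{sec:BT}, a \emph{network} is a quadratic, trimolecular $(2,4,2)$ network. That is, it has four reactions, its reaction vectors span $\mathbb R^2$, and $a_i+b_i\le2$ and $a_i+b_i+c_i+d_i\le3$ for each $i$.

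Two networks are \emph{dynamically equivalent} if they generate the same set of equations \eqref{eq:MA}, possibly after exchanging the species. For networks with four distinct sources, this means that the sources agree and that corresponding reaction vectors differ by positive factors. So only the direction of a reaction vector matters. When $d_i\ne0$, we record it by the sign of $d_i$ and the ratio
\[
r_i=-c_i/d_i .
\]
Table~\ref{tab:dir} lists all directions at the sources other than $2\X$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
source & $d>0$ & $d<0$ & $d=0$\\ \hline
$\0$ & $\Y\,[0]$, $\X+2\Y\,[-\frac12]$, $\X+\Y\,[-1]$, $2\X+\Y\,[-2]$ & none & $\X$\\
$\X$ & $\Y\,[1]$, $2\Y\,[\frac12]$, $3\Y\,[\frac13]$, $\X+\Y\,[0]$, $2\X+\Y\,[-1]$ & none & $\0$, $2\X$\\
$\Y$ & $2\Y\,[0]$, $\X+2\Y\,[-1]$ & $k\X\,[k]$ & $\X+\Y$\\
$\X+\Y$ & $2\Y\,[1]$, $3\Y\,[\frac12]$, $\X+2\Y\,[0]$ & $k\X\,[k-1]$ & $\Y$, $2\X+\Y$\\
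$2\Y$ & $3\Y\,[0]$ & $k\X\,[\frac k2]$, $2\X+\Y\,[2]$ & $\X+2\Y$
\end{tabular}
\caption{One product complex for each direction, with $r$ in brackets. Here $k\in\{0,1,2,3\}$.}
\label{tab:dir}
\end{table}

\subsection{Scaling at a positive equilibrium}\label{sec:scaling}

Let $(x^*,y^*)$ be a positive equilibrium. Put $\lambda=x^*/y^*$, and let $v_i$ be the rate of reaction $i$ at the equilibrium divided by that of reaction 1. Measuring $x,y$ in units of $x^*,y^*$ and rescaling time, we obtain
\begin{equation}\label{eq:scaled}
\dot x=f:=\sum_iv_ic_im_i,\qquad \dot y=\lambda g,\quad g:=\sum_iv_id_im_i,
\end{equation}
with $v_1=1$ and $f(1,1)=g(1,1)=0$. Conversely, every $\lambda>0$ and every positive $v$ satisfying these conditions arise in this way. Derivatives are evaluated at $(1,1)$ unless we say otherwise.

\subsection{Conditions for Bogdanov--Takens bifurcation}

Write $T$ and $\Delta$ for the trace and determinant of the Jacobian matrix, as functions of the state and the parameters. Condition (BT.0) says that, at an equilibrium, this matrix is nilpotent and nonzero. In suitable affine coordinates we then have
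\[
\dot u_1=u_2+\tfrac12a_{20}u_1^2+\cdots,\qquad \dot u_2=\tfrac12b_{20}u_1^2+b_{11}u_1u_2+\cdots .
\]
The remaining conditions are:
\begin{itemize}
\item[] (BT.1) $a_{20}+b_{11}\neq0$;\qquad (BT.2) $b_{20}\neq0$;
\item[] (BT.3) the map $(\text{state},\text{parameters})\mapsto(\text{vector field},T,\Delta)$ has surjective derivative.
\end{itemize}
By \cite[Theorem 8.4]{K}, a two-parameter family satisfying all four is locally topologically equivalent to
\[
\dot u_1=u_2,\qquad \dot u_2=\varepsilon_1+\varepsilon_2u_1+u_1^2+\sigma u_1u_2,\qquad \sigma=\sign\big(b_{20}(a_{20}+b_{11})\big).
\]
As in \cite{BBH}, the bifurcation is called \emph{supercritical} if $\sigma=-1$ and \emph{subcritical} if $\sigma=+1$. It is \emph{vertical} if only (BT.1) fails and the Andronov--Hopf and homoclinic bifurcations coincide, the homoclinic loop being filled with periodic orbits around a center.

On the $u_1$-axis, $T=(a_{20}+b_{11})u_1+O(u_1^2)$ and $\Delta=-b_{20}u_1+O(u_1^2)$. Hence, if $q$ spans the kernel of the Jacobian matrix and we take it as the first basis vector,
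\begin{equation}\label{eq:CC}
\partial_qT=a_{20}+b_{11},\qquad \partial_q\Delta=-b_{20}.
\end{equation}
In particular, under (BT.2) the derivative in (BT.3) is injective in the state variables. So if (BT.3) holds with all four rate constants as parameters, it holds with two of them.

\subsection{Necessary conditions}

Call a network a \emph{candidate} if it admits, for possibly different rate constants, positive equilibria of each of the three kinds
\[
T=\Delta=0,\qquad T=0<\Delta,\qquad \Delta<0 .
\]
A network with a Bogdanov--Takens bifurcation, vertical or not, is a candidate: by (BT.3), the pair $(T,\Delta)$ takes all small values at nearby equilibria. So is any network admitting a double zero eigenvalue, an Andronov--Hopf bifurcation and a nondegenerate fold, which is the test used in \cite{BBH}.

\begin{lemma}\label{lem:nec}
A candidate has four distinct sources, one of which is $\X+\Y$, and contains $2\X\to3\X$ or $2\Y\to3\Y$.
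\end{lemma}

\begin{proof}
Suppose that $m_1=m_2$. Since $\sum v_i(c_i,d_i)=0$, the Jacobian matrix of \eqref{eq:scaled} equals
\[
\begin{pmatrix}v_3c_3&v_4c_4\\ \lambda v_3d_3&\lambda v_4d_4\end{pmatrix}
\begin{pmatrix}a_3-a_1&b_3-b_1\\ a_4-a_1&b_4-b_1\end{pmatrix}.
\]
The sign of $\Delta$ is then the same at all positive equilibria, which is impossible for a candidate.

A reaction cannot consume a species absent from its source. So if $\X+\Y$ is not a source, then $f_y,g_x\ge0$ and the eigenvalues are always real, which is also impossible.

Finally,
\[
T=(f_x-f)+\lambda(g_y-g)=\sum_iv_i\big[c_i(a_i-1)+\lambda d_i(b_i-1)\big].
\]
Without $2\X\to3\X$ and $2\Y\to3\Y$, all the products $c_i(a_i-1)$ and $d_i(b_i-1)$ are nonpositive. One of the four sources is none of $\X,\Y,\X+\Y$, and its bracket is negative. Thus $T<0$ at every positive equilibrium, again a contradiction.
\end{proof}

\section{Equilibria with a double zero eigenvalue}\label{sec:double}

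By Lemma~\ref{lem:nec}, we may assume that the sources are distinct, that reaction 1 is $2\X\to3\X$, and that $m_2=xy$. Then
\[
g=\beta xy+\gamma m_3+\delta m_4,\qquad (\beta,\gamma,\delta):=(v_2d_2,\,v_3d_3,\,v_4d_4),
\]
and $g(1,1)=0$ reads $\beta+\gamma+\delta=0$. There are six choices for the two remaining sources. To each, Table~\ref{tab:H} assigns a polynomial $H=x^2+h_2xy+h_3m_3+h_4m_4$, which is a quadratic form in $(x-1,y-1)$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c|c}
case & $m_3,m_4$ & $H$ & $h_2,h_3,h_4$ & $g_x,\ g_y$ & $K=H(1-s,2)$\\ \hline
I & $x,\ 1$ & $(x-1)^2$ & $0,-2,1$ & $-\delta,\ \beta$ & $s^2$\\
II & $y,\ 1$ & $(x-1)(x-2y+1)$ & $-2,2,-1$ & $\beta,\ -\delta$ & $s(s+2)$\\
III & $x,\ y$ & $(x-1)(x-y)$ & $-1,-1,1$ & $-\delta,\ -\gamma$ & $s(s+1)$\\
IVa & $y^2,\ 1$ & $(x-y)^2$ & $-2,1,0$ & $\beta,\ \gamma-\delta$ & $(s+1)^2$\\
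IVb & $y^2,\ x$ & $(x-y)^2$ & $-2,1,0$ & $-\gamma,\ \gamma-\delta$ & $(s+1)^2$\\
IVc & $y^2,\ y$ & $(x-y)^2$ & $-2,1,0$ & $\beta,\ \gamma$ & $(s+1)^2$
\end{tabular}
\caption{The six sets of sources. The last column is used in Lemma~\ref{lem:coeff}.}
\label{tab:H}
\end{table}

\begin{lemma}\label{lem:key}
The point $(1,1)$ is an equilibrium of \eqref{eq:scaled} with $T=\Delta=0$ if and only if, for some $t\in\mathbb R$,
\begin{equation}\label{eq:key}
f+tg\equiv H,\qquad \beta+\gamma+\delta=0,\qquad \lambda g_y=tg_x .
\end{equation}
In this case $g_x\ne0$.
\end{lemma}

\begin{proof}
A polynomial $\sum p_im_i$ vanishes to second order at $(1,1)$ precisely when $\sum p_i\,(1,a_i,b_i)=0$. No four possible sources are collinear, so these polynomials form a line, and it is spanned by $H$.

Suppose that $(1,1)$ is an equilibrium with $T=\Delta=0$. The polynomial $g$ is nonzero, as the reaction vectors span $\mathbb R^2$. It has no $x^2$ term, so it is not a multiple of $H$. Hence $\nabla g\neq0$, and $\Delta=0$ gives $\nabla f=-t\nabla g$ for some $t$. Now $f+tg$ vanishes to second order and has $x^2$-coefficient $1$, so it equals $H$. The condition $T=0$ becomes $\lambda g_y=tg_x$, and together with $\nabla g\ne0$ this forces $g_x\ne0$.

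Conversely, \eqref{eq:key} gives $f=g=0$ and $\nabla f=-t\nabla g$ at $(1,1)$, and so $T=\Delta=0$.
\end{proof}

\begin{lemma}\label{lem:coeff}
Given a solution of \eqref{eq:key}, put
\[
s=g_y/g_x=t/\lambda,\qquad K=H(1-s,2),\qquad \tau=h_2-2s-2t\beta+\lambda g_{yy}.
\]
If $tK\neq0$, then \textup{(BT.0)}, \textup{(BT.2)} and \textup{(BT.3)} hold. Moreover, \textup{(BT.1)} holds if and only if $\tau\ne0$, and then $\sigma=\sign(g_xK\tau)$.
\end{lemma}

\begin{proof}
Since $g_x\neq0$, (BT.0) holds, and the kernel is spanned by $q=(-s,1)$. From $f=H-tg$ and $t=\lambda s$ we have, identically in $(x,y)$,
\[
T=H_x+\lambda\,\partial_qg,\qquad \Delta=\lambda(H_xg_y-H_yg_x).
\]
Differentiate along $q$ at $(1,1)$, where $\nabla H=0$ and $g_y=sg_x$:
\[
\partial_qT=(h_2-2s)+\lambda(g_{yy}-2s\beta)=\tau,\qquad
\partial_q\Delta=-\lambda g_x\,\partial_q^2H=-2\lambda g_xK .
\]
By \eqref{eq:CC}, this proves everything except (BT.3).

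The right-hand side of \eqref{eq:MA} has surjective derivative in $\kappa$. So the triples $(x^*,y^*,\kappa)$ at equilibrium form a manifold, and (BT.3) asks that $dT$ and $d\Delta$ be independent on it. The scaling multiplies $T$ and $\Delta$ by positive factors, which are harmless at a common zero. The kernel direction, with $\kappa$ fixed, is tangent to the manifold, and $d\Delta\ne0$ along it. If instead we vary $\lambda$ with $v$ fixed, then $\Delta$ remains zero, while $T=f_x+\lambda g_y$ has derivative $g_y=tg_x/\lambda\neq0$. Independence follows.
\end{proof}

\section{Bogdanov--Takens bifurcation}\label{sec:BT}

\begin{theorem}\label{thm:main}
Up to dynamical equivalence, exactly 33 quadratic, trimolecular $(2,4,2)$ networks admit a Bogdanov--Takens bifurcation, namely those in Table~\ref{tab:BT}. They are also the only candidates. At every positive equilibrium with a double zero eigenvalue, the bifurcation is unfolded transversely by the rate constants. It is supercritical in networks 1--8, vertical in networks 9 and 10, and subcritical in networks 11--33.
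\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l|l}
no. & reaction 2 & reaction 3 & reaction 4 & case\\ \hline
1--2 & $\X+\Y\to2\Y,\,3\Y$ & $\Y\to\0$ & $\0\to\Y$ & II\\
3--8 & $\X+\Y\to2\Y,\,3\Y$ & $\X\to\Y,\,2\Y,\,3\Y$ & $\Y\to\0$ & III\\ \hline
9--10 & $\X+\Y\to2\X,\,3\X$ & $\X\to\0$ & $\0\to\Y$ & I\\ \hline
11--16 & $\X+\Y\to2\X,\,3\X$ & $\X\to\0$ & $\0\to\X+2\Y,\,\X+\Y,\,2\X+\Y$ & I\\
17--19 & $\X+\Y\to\X$ & $\X\to\Y,\,2\Y,\,3\Y$ & $\Y\to\X+2\Y$ & III\\
20--21 & $\X+\Y\to\0$ & $\X\to2\Y$ & $\Y\to2\X,\,3\X$ & III\\
22--27 & $\X+\Y\to\0$ & $\X\to3\Y,\,\X+\Y$ & $\Y\to\X,\,2\X,\,3\X$ & III\\
28--32 & $\X+\Y\to\Y$ & $2\Y\to\0,\,\X,\,2\X,\,3\X,\,2\X+\Y$ & $\X\to2\X+\Y$ & IVb\\
33 & $\X+\Y\to2\Y$ & $2\Y\to\0$ & $\0\to\X+2\Y$ & IVa
\end{tabular}
\caption{The 33 networks, numbered as in \cite{BBH}. Reaction 1 is always $2\X\to3\X$. Commas separate alternative products, which are chosen independently.}
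\label{tab:BT}
\end{table}

\begin{proof}
We find all solutions of \eqref{eq:key} for candidates. Comparing coefficients in $f+tg\equiv H$ gives $v_i(c_i+td_i)=h_i$ for $i=2,3,4$. Thus we seek $t$ and numbers $\beta,\gamma,\delta$ with sum zero such that:
\begin{itemize}
\item each of $\beta,\gamma,\delta$ has the sign of the corresponding $d_i$;
\item if $d_i\ne0$, that number times $t-r_i$ equals $h_i$; if $d_i=0$, then $c_i$ has the sign of $h_i$;
\item $g_x\neq0$, and $t$ has the sign of $s=g_y/g_x$.
\end{itemize}
Conversely, such data determine positive $v_i$ and, if $t\ne0$, a solution of \eqref{eq:key} with $\lambda=t/s$. We read the possible values of $r_i$ from Table~\ref{tab:dir}, and $h_i,g_x,g_y,K$ from Table~\ref{tab:H}.

\medskip\noindent\textbf{Case I.}
Here $\gamma,\delta\ge0$ and $g_x=-\delta\ne0$. So $\delta>0>\beta$, whence $s>0$ and $t>0$. As $h_2=0$, we get $t=r_2\in\{1,2\}$. If $\gamma>0$, we would need $t<r_3\le1$. So $\gamma=0$, and reaction 3 is $\X\to\0$. Each of the four reactions with $d_4>0$ now gives a solution, with $\delta=-\beta=1/(t-r_4)$. These are networks 9--16.

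We have $g_x<0$, $s=K=1$ and $\tau=-2+2t\delta=2r_4\delta$. Hence $\sigma=+1$ in networks 11--16, where $r_4<0$, and $\tau=0$ in networks 9 and 10.

\medskip\noindent\textbf{Case II.}
Since $c_4,d_4\ge0$ and $h_4<0$, we have $\delta>0$ and $t<r_4\le0$. Then $s=-\delta/\beta<0$, so $\beta>0>\gamma$, and
\[
\beta=\frac2{r_2-t},\qquad -\gamma=\frac2{r_3-t},\qquad \delta=\frac1{r_4-t}.
\]
From $-\gamma>\beta$ we get $r_3<r_2\le1$, so $r_3=0$ and $r_2\in\{\frac12,1\}$. Now $\beta+\gamma+\delta=0$ reads $t(t+r_2)=2r_2r_4$. The left side is at least $-r_2^2/4$, so $r_4\ge-\frac18$. This leaves $r_4=0$ and $t=-r_2$, which gives networks 1 and 2.

Here $g_x=\beta=\delta=1/r_2$, $s=K=-1$ and $\tau=2$. So $\sigma=-1$.

\medskip\noindent\textbf{Case III.}
Here $\gamma\ge0$ and $\delta\neq0$. If $\gamma=0$, then $\beta=-\delta$ forces $r_2=r_4$. Likewise, $\beta=0$ forces $r_3=r_4$. In either event the reaction vectors form two parallel pairs, and at any positive equilibrium each pair must cancel separately. Then $f$ and $g$ have the common factor $x-1$ or $x-y$, so $\Delta$ always vanishes and the network is not a candidate.

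Therefore $\gamma>0$, $\beta\neq0$, the number $t$ has the sign of $\delta$, and
\[
\beta=\frac1{r_2-t},\qquad \gamma=\frac1{r_3-t},\qquad \delta=\frac1{t-r_4}.
\]
The equation $\beta+\gamma+\delta=0$ becomes $(r_4-t)^2=(r_4-r_2)(r_4-r_3)$. There are three sign patterns.
\begin{enumerate}
\item[(a)] $\beta>0>\delta$. From $-\delta=\beta+\gamma$ we get $r_4<r_2,r_3\le1$. So $r_4=0$ and $r_2,r_3>0$. Every such choice works, with $t=-\sqrt{r_2r_3}$. These are networks 3--8.
\item[(b)] $\beta,\delta<0$. From $r_2<t<0$ we get $r_2=-1$. Write $r_4=k\in\{0,1,2,3\}$. Then $k-t>0$ is the geometric mean of $k+1$ and $k-r_3$. The requirements $-1<t<r_3$ and $t<0$ therefore amount to $-1<r_3<k/(k+1)$. So either $k\ge1$ and $r_3\in\{0,\frac13\}$, or $k\ge2$ and $r_3=\frac12$. These are networks 20--27.
\item[(c)] $\beta<0<\delta$. From $-\beta>\delta$ and $\gamma>0$ we get $-1\le r_4<r_2<t<r_3\le1$. As $r_2$ is an integer, $r_2=0$ and $r_4=-1$. Every $r_3>0$ works, with $t=\sqrt{1+r_3}-1$. These are networks 17--19.
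\end{enumerate}
Since $s+1=-\beta/\delta=\beta(r_4-t)$, we find
\[
g_xK=\beta\gamma/\delta,\qquad \tau=-1-2s-2t\beta=1-2r_4\beta .
\]
In (a), $g_xK<0$ and $\tau=1$, so $\sigma=-1$. In (b), $g_xK>0$ and $\tau>1$, so $\sigma=+1$. In (c), $g_xK<0$ and $\tau=1-2/t<0$, so $\sigma=+1$.

\medskip\noindent\textbf{Case IV.}
As $h_4=0$, we have $\delta\ne0$ and $t=r_4$. In IVa and IVb, $\delta>0$. Note also that $\gamma>0$ forces $r_3=0$ and $\gamma=1/t$, so that $\gamma\le0$ whenever $t\le0$.

\emph{Suppose $t>0$.} This excludes IVa. In IVb, $t\le1$, and $s>0$ means $0<\gamma<\delta$. Then $2/(t-r_2)=-\beta>2\gamma=2/t$, so $0<r_2<t\le1$. This is impossible, as $r_2$ is an integer when $\beta<0$. In IVc, $t\ge1$ and $\delta<0$. Then $s=\gamma/\beta>0$ and $\beta+\gamma>0$ give $\beta>0$, which requires $t<r_2\le1$. This too is impossible.

\emph{Suppose $t=0$.} Then $g_y=0$. In IVa and IVb, $g_y=\gamma-\delta<0$, so we are in IVc with $d_3=c_4=0$. At any positive equilibrium of such a network, $g=\beta y(x-1)$ and $f$ is homogeneous. Hence $g_y=0$ and $f_y=-f_x$, so that $\Delta=\lambda\beta T$. The network is not a candidate.

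\emph{Suppose $t<0$.} Then $\delta>0\geq\gamma$ and $t\le-\frac12$, with $t=-1$ in IVb and IVc.
\begin{enumerate}
\item[(a)] If $\beta<0$, then $-1\le r_2<t$, so we are in IVa. But there $g_x,g_y<0$, contradicting $s<0$.
\item[(b)] If $\beta=0$, then reaction 2 is $\X+\Y\to\Y$, and $g_x\ne0$ puts us in IVb. Each of the five reactions with $d_3<0$ works, with $\delta=-\gamma=1/(1+r_3)$. These are networks 28--32.
\item[(c)] If $\beta>0$, then $\beta<-\gamma$ reads $2/(r_2-t)<1/(r_3-t)$, that is, $2r_3-t<r_2$. As $r_2\le1$, this forces $r_3=0$, $t=-\frac12$ and $r_2=1$. This is network 33, with $(\beta,\gamma,\delta)=(\frac43,-2,\frac23)$.
\end{enumerate}
In both (b) and (c) we have $g_x>0$, $s=-2$, $K=1$ and $\lambda=-t/2$. So $\tau=2-t(2\beta+\gamma)$, which equals $2+\gamma\geq1$ in (b) and $\frac73$ in (c). Hence $\sigma=+1$.

\medskip
We have shown that every candidate appears in Table~\ref{tab:BT}. Each listed network has a solution of \eqref{eq:key}, and every such solution has $tK\ne0$. So Lemma~\ref{lem:coeff} applies, and gives the stated type except in networks 9 and 10. The listed networks differ in their sources or directions. All contain $2\X\to3\X$ and none contains $2\Y\to3\Y$, so exchanging the species identifies no two of them.

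\medskip\noindent\textbf{Networks 9 and 10.}
Only (BT.1) fails here. As in \cite{BBH}, divide \eqref{eq:MA} by $x$, obtaining
\[
\dot x=\kappa_1x+k\kappa_2y-\kappa_3,\qquad \dot y=-\kappa_2y+\kappa_4/x,\qquad k\in\{1,2\}.
\]
Eliminating $y$ gives
\[
\ddot x=(\kappa_1-\kappa_2)\dot x-V'(x),\qquad V'(x)=-\kappa_2(\kappa_1x^2-\kappa_3x+k\kappa_4)/x .
\]
The double zero eigenvalue occurs when $\kappa_1=\kappa_2$ and $\kappa_3^2=4k\kappa_1\kappa_4$. The energy $\frac12\dot x^2+V(x)$ has derivative $(\kappa_1-\kappa_2)\dot x^2$, so there are no periodic or homoclinic orbits when $\kappa_1\neq\kappa_2$. When $\kappa_1=\kappa_2$ and $\kappa_3^2$ slightly exceeds $4k\kappa_1\kappa_4$, the energy is conserved and $V$ has a local minimum next to a local maximum. These give a center and a saddle, with a small homoclinic loop filled by periodic orbits. The bifurcation is therefore vertical.
\end{proof}

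\begin{remark}
Two further facts can be read off from the proof.
\begin{enumerate}
\item[(a)] In each of the 33 networks, $t$, $v$ and $\lambda$ are unique and explicit, so the bifurcation point is unique up to scaling. For instance, network 14 has $t=\lambda=2$ and $v=(1,\frac13,2,\frac13)$. This gives $\kappa_2=\frac23\kappa_1$ and $\kappa_3^2=12\kappa_1\kappa_4$, in agreement with the first example in \cite{B}.
\item[(b)] The networks discarded in Case IV with $t=0$ are the three in \cite[Remark 23(d)]{BBH}. The relation $\Delta=\lambda\beta T$ explains why their double zero eigenvalue is not fully unfolded.
\end{enumerate}
\end{remark}

\section{Other bifurcations of codimension 2 and higher}\label{sec:other}

The next result is also due to \cite{BBH}. The exclusions follow their parameter count, while a Li\'enard equation replaces their computation of focal values for the Bautin example.

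We use the following classical criterion \cite{GT,Han}. Consider the analytic system $\dot u=w+F(u)$, $\dot w=-V'(u)$, with $F(0)=F'(0)=V'(0)=0<V''(0)$. Define $\bar u=-u+O(u^2)$ by $V(\bar u)=V(u)$, and write $F(u)-F(\bar u)=\sum_{j\ge3}B_ju^j$. Then the first focal value $L_1$ is a positive multiple of $B_3$. If $B_3=0$, the second focal value $L_2$ is a positive multiple of $B_5$.

\begin{proposition}
In planar, quadratic, trimolecular networks with at most four reactions, the generic bifurcations of positive equilibria unfolded by the rate constants are exactly the fold, Andronov--Hopf, Bogdanov--Takens and Bautin bifurcations.
\end{proposition}

\begin{proof}
If the reaction vectors span a line, the dynamics on each invariant line is a scalar equation of degree at most two, and only the fold is possible. Otherwise \eqref{eq:scaled} depends on $\lambda$ and on at most one free parameter in $v$, so nothing of codimension greater than two is unfolded. A transversely unfolded cusp would be isolated in these parameters. But the multiplicity of $(1,1)$ as a zero of $(f,\lambda g)$ does not depend on $\lambda$, so cusps are excluded. In the plane, this leaves the four named bifurcations \cite[Chapter 8]{K}.

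The first three occur by Theorem~\ref{thm:main}. For the last, take network 12, with reactions $2\X\to3\X$, $\X+\Y\to3\X$, $\X\to\0$ and $\0\to\X+2\Y$. After rescaling time, \eqref{eq:scaled} becomes
\[
\dot x=\alpha x^2+4xy-(\alpha+5)x+1,\qquad \dot y=\mu(1-xy),
\]
with free parameters $\alpha,\mu>0$. For $u=\ln x$ this gives
\[
\ddot u=\big((\alpha-\mu)e^u-e^{-u}\big)\dot u-V'(u),\qquad V'(u)=\mu(e^u-1)(5-\alpha e^u).
\]
The eigenvalues are purely imaginary when $\alpha-\mu=1$ and $\alpha<5$. Then the criterion applies with $F=2\cosh u-2$. As $F$ is even, $F(u)-F(\bar u)$ has the same leading term as $-2\big(V(u)-V(-u)\big)/V''(0)$, and
\[
V(u)-V(-u)=\mu\Big(\frac{5-3\alpha}{3}\,u^3+\frac{5-15\alpha}{60}\,u^5+\cdots\Big).
\]
So $L_1$ is a positive multiple of $3\alpha-5$, and $L_2>0$ at $\alpha=\frac53$. Since $\alpha-\mu-1$ and $3\alpha-5$ are independent, this is a transversely unfolded Bautin bifurcation.
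\end{proof}

\section{Conclusions}

The 33 networks, and the type of bifurcation in each, follow from the single identity $f+tg\equiv H$. Once the first reaction is known to be $2\X\to3\X$, the bound on product molecularity enters only through Table~\ref{tab:dir}. Lemmas~\ref{lem:key} and \ref{lem:coeff} thus remain available when the other three reactions have larger products. With five distinct sources, the polynomials vanishing to second order at $(1,1)$ form a two-dimensional space, and it would be interesting to see whether a classification by hand is still practical.

\end{document}
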